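\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assm}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bD}{\mathbf D}
\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sJ}{\mathcal J}
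\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sP}{\mathcal P}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}
\newcommand{\sL}{\mathscr L}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ran}{ran}

\title[Pathwise uniqueness for a stochastic moving boundary problem]{Existence and pathwise uniqueness of finite energy solutions to a 2D stochastic fluid-structure interaction problem with unrestricted displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 2D Navier-Stokes equations in a channel with an undamped elastic wall that moves both radially and longitudinally. The fluid and the wall are driven by multiplicative noise. For finite energy data of any size we construct a solution on any given stochastic basis, and we prove that it is unique among all weak solutions of finite energy. It satisfies the energy equality. For noise of linear growth it exists until the wall degenerates, and we show that this can happen in finite time.
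\end{abstract}

\maketitle

\section{Introduction}

This paper develops a well-posedness theory in the energy class for a stochastic fluid-structure interaction (FSI) problem with a moving boundary. A viscous incompressible fluid flows through a two-dimensional channel. The upper wall of the channel is an elastic curve without damping, free to move in both directions. Velocities and contact forces are matched at the current position of the wall, and both phases are forced by multiplicative noise.

Tawri \cite{T} proved that this problem has a martingale solution if the initial displacement is small in $H^2$. That solution is stopped when the displacement ceases to be small or a Jacobian reaches a threshold. Our main result, Theorem \ref{main}, improves this in three ways. The solution is {\bf probabilistically strong} and satisfies the energy equality. It is {\bf pathwise unique among all weak solutions of finite energy}, with no extra regularity and no energy inequality assumed. Finally, {\bf no smallness is required}: the initial wall may be any embedded regular $H^2$ curve at which the noise is defined, and it need not be a graph. If the noise is defined for all such curves and has linear growth, the solution exists until the wall touches itself or the rigid boundary, or its parametrization becomes singular. Proposition \ref{contact} shows that this stopping time can be finite.

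Martingale solutions on moving domains have been constructed for several models \cite{TC,T2,KT,BMM,CG,BM}. Pathwise well-posedness is known when the coupling is imposed on a fixed interface \cite{KC,BHR}. In the deterministic theory, weak solutions are constructed in \cite{CDEG,G08,MC} and, for unrestricted displacements, in \cite{KSS,CMT}. Unique strong solutions exist for smoother data when the wall moves in one direction \cite{GH,SSu,BMSS,Liu}. Weak-strong uniqueness is proved in \cite{SS,BMSS2}; see also \cite{GGP} for continuous dependence in a related model. Uniqueness of weak solutions is known for a rigid body in a planar fluid \cite{GS}. For an elastic boundary, Breit and Mensah \cite{BM} recently recorded that uniqueness in the energy class is unknown even for a deterministic, damped beam. To our knowledge, the uniqueness proved here is new also when the noise is zero.

The first difficulty is that two solutions live on different domains. The usual identifications of the two velocity spaces change the kinetic energy, and the resulting error contains a time derivative of the velocity that the energy does not control. In Section \ref{sec:frame} we construct an identification that is an isometry for the kinetic energy, preserves the no-slip condition, and is Lipschitz in the displacement. It comes from a Gram-Schmidt procedure over dyadic frequency blocks, in the spirit of the triangular factorizations of Gohberg and Krein \cite{GK}. It changes the wall velocity only by a term that is one derivative smoother, and its time derivative produces an antisymmetric term of lower order.

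The second difficulty is that the elastic force can be paired with this smoother term only if the displacement has half a derivative more than the energy gives. Hidden regularity of this kind goes back to \cite{MS}; see also \cite{CMT,BM}. We need the endpoint case, for an abstract elastic operator. Moreover, the viscous dissipation does not see that the longitudinal velocity vanishes at the clamped ends. In Section \ref{sec:test} we resolve both points with a multiplier that solves a Lyapunov equation.

After these steps the problem is a stochastic evolution equation in a fixed Hilbert space, with the same criticality as the 2D Navier-Stokes equations. We solve it in Section \ref{sec:local} by contraction, using a cut-off of the type introduced in \cite{dBD}. Section \ref{sec:max} contains the main result.

\section{Problem setup}

\subsection{The deterministic model and a weak formulation}
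The model is that of \cite{T}. The reference domain is $\sO=(0,L)\times(0,1)$, with coordinates $(z,r)$. Its left, right and bottom sides are $\Gamma_{in},\Gamma_{out},\Gamma_b$, and $\Sigma$ is their closed union. For a displacement $\eta:[0,L]\to\R^2$ put
\[
\varphi_\eta(z)=(z,1)+\eta(z),\qquad N_\eta=(\partial_z\varphi_\eta)^\perp,\qquad (a,b)^\perp=(-b,a).
\]
We use the same symbols for spaces of scalar and of vector functions.

Fix $s\in(\frac32,2)$. We call $\eta\in H^s_0(0,L)$ \emph{admissible} if $\varphi_\eta$ is injective, $\partial_z\varphi_\eta$ does not vanish, $\varphi_\eta((0,L))\cap\Sigma=\emptyset$, and the domain $\sO_\eta$ enclosed by the wall $\varphi_\eta([0,L])$ and $\Sigma$ lies on the upper side of $\Gamma_b$. This is an open condition. The domain $\sO_\eta$ is Lipschitz and $N_\eta$ points outward. Let $\sA_0$ be the set of admissible $\eta\in H^2_0(0,L)$, with the topology of $H^s$.

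With $\bD u=\frac12(\nabla u+\nabla u^T)$ and $\sigma=-pI+2\nu\bD u$, the equations are
\begin{equation}\label{model}
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u=\nabla\cdot\sigma+F_u,\quad\nabla\cdot u=0&&\text{in }\sO_{\eta(t)},\\
&p+\tfrac12|u|^2=P_{in/out}(t),\quad u_r=0&&\text{on }\Gamma_{in/out},\\
&u_r=\partial_ru_z=0&&\text{on }\Gamma_b,\\
&\partial_t^2\eta+\sL\eta=-(\sigma\circ\varphi_\eta)N_\eta+F_\eta,\quad v:=\partial_t\eta=u\circ\varphi_\eta&&\text{in }(0,L),
\end{aligned}
\end{equation}
and $\eta=\partial_z\eta=0$ at $z=0,L$. Here $P_{in/out}\in L^2_{loc}[0,\infty)$, and $\sL:H^2_0\to H^{-2}$ is any continuous, symmetric, coercive operator.

We regard $\sL$ as a self-adjoint operator in $L^2(0,L)$ and write $H_e^a$, $a\in\R$, for its scale, with norm $\|\zeta\|_a=\|\sL^{a/4}\zeta\|_{L^2}$. By interpolation \cite{LM}, $H^a_e=H^a$ for $0\le a<\frac12$, $H_e^{1/2}=H^{1/2}_{00}$, and $H_e^a=H^a_0$ for $a\in(\frac12,2]\setminus\{\frac32\}$. For $|a|\le1$ these are the spaces defined by sine series. Note that $H_e^{1/2}$ is strictly smaller than $H^{1/2}$.

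The compatible velocities form the space $H_\eta$ of pairs $(u,v)\in L^2(\sO_\eta)\times L^2(0,L)$ such that
\begin{equation}\label{Heta}
\int_{\sO_\eta}u\cdot\nabla p=\int_0^Lp(\varphi_\eta)\,v\cdot N_\eta
\end{equation}
for all $p\in H^1(\sO_\eta)$ that vanish on $\Gamma_{in}\cup\Gamma_{out}$. The energy is $E=\frac12(\|u\|_{L^2(\sO_\eta)}^2+\|v\|_0^2+\|\eta\|_2^2)$. Put
\[
b(u,u',q)=\frac12\int_{\sO_\eta}\big((u\cdot\nabla)u'\cdot q-(u\cdot\nabla)q\cdot u'\big),\qquad
\ell(t,q)=P_{in}\int_{\Gamma_{in}}q_z-P_{out}\int_{\Gamma_{out}}q_z.
\]
With $(F_u,F_\eta)\,dt=G\,dW$, the weak formulation of \cite{T} for a test pair $Q=(q,\psi)$ is
\begin{equation}\label{weak}
\begin{aligned}
d\big[(u,q)_{\sO_\eta}+(v,\psi)\big]=\Big[&(u,\partial_tq)_{\sO_\eta}+(v,\partial_t\psi)+\frac12\int_0^L(v\cdot\psi)(v\cdot N_\eta)-b(u,u,q)\\
&-2\nu(\bD u,\bD q)_{\sO_\eta}-\langle\sL\eta,\psi\rangle+\ell(t,q)\Big]dt+(Q,G\,dW).
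\end{aligned}
\end{equation}

\subsection{The stochastic framework and definition of solutions}
Let $(\Omega,\sF,(\sF_t),\bP)$ satisfy the usual conditions. Let $W$ be an $(\sF_t)$-Wiener process with trace class covariance and Cameron-Martin space $U_0$. We write $L_2$ for Hilbert-Schmidt operators on $U_0$.

\subsubsection{ALE mappings}
For large displacements the harmonic extension need not be injective, so we use local arbitrary Lagrangian-Eulerian (ALE) mappings. Let $\bar\eta\in\sA_0$ and $D=\sO_{\bar\eta}$. A \emph{chart} at $\bar\eta$ is a linear operator $R$ that is bounded from $L^2(0,L)$ to $L^4(D)$ and from $H^s_0$ to $C^{1,\alpha}(\bar D)$ for some $\alpha>0$, and satisfies $(R\zeta)\circ\varphi_{\bar\eta}=\zeta$ and $R\zeta|_\Sigma=0$ for $\zeta\in H^s_0$. For $\mu$ in a small ball $\sN\subset H^s_0$ about $\bar\eta$, the map
\[
A_\mu=\mathrm{id}+R(\mu-\bar\eta)
\]
is a $C^1$ diffeomorphism of $\bar D$ onto $\bar\sO_\mu$. We put $J_\mu=\det\nabla A_\mu$ and $\nabla^\mu w=\nabla w(\nabla A_\mu)^{-1}$.

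Charts always exist. Take a smooth field $\mathbf d(z)$ that points strictly into $D$ and equals $(0,-1)$ near $z=0,L$. Then $(z,y)\mapsto\varphi_{\bar\eta}(z)+y\mathbf d(z)$ gives $C^{1,1/2}$ coordinates near the wall. With a cut-off $\chi$ and the sine coefficients $\zeta_k$ of $\zeta$, set
\[
R_0\zeta=\chi(y)\sum_{k\ge1}\zeta_ke^{-k\pi y/L}\sin(k\pi z/L).
\]
The series shows that $R_0$ is a chart and that
\begin{equation}\label{R0}
R_0:H_e^{a-1/2}\to H^a(D)\quad\text{is bounded for }-\tfrac12<a\le1.
\end{equation}
Here and below, $H^{-a}(D)$ is the dual of $H^a(D)$ for $0<a<\frac12$.

\begin{assm}\label{G}
There is an open set $\sA\subset\sA_0$ such that $G(u,v,\eta)\in L_2(U_0;L^2(\sO_\eta)\times L^2(0,L))$ is defined for $\eta\in\sA$ and square integrable $u,v$. Every $\bar\eta\in\sA$ has a chart in which the map $(w,v,\eta)\mapsto G(w\circ A_\eta^{-1},v,\eta)$, with its fluid component composed with $A_\eta$, is Lipschitz on bounded subsets of $L^2(D)\times L^2(0,L)\times(\sN\cap H^2_0)$.
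\end{assm}

We say that $G$ has \emph{linear growth} on $\sA'\subset\sA$ if $\|G\|_{L_2}^2\le C(1+E)$ whenever $\eta\in\sA'$. There are two main examples.

(a) The coefficient $(G_1,G_2)$ of \cite{T} is Lipschitz on bounded subsets of $L^2(\sO)\times L^2\times H^s$. It acts on test functions pulled back by the harmonic ALE map $A^h_\eta$, whose Jacobian we denote by $J^h_\eta$. Take for $\sA$ the set where $A^h_\eta$ is a $C^1$ diffeomorphism of $\bar\sO$, and $G=((G_1/J^h_\eta)\circ(A^h_\eta)^{-1},G_2)$. The harmonic extension maps $L^2$ to $H^{1/2}(\sO)$ and $H^s_0$ to $H^{s+1/2}(\sO)$. Composed with $(A^h_{\bar\eta})^{-1}$, it is therefore a chart, and Assumption \ref{G} holds. The growth condition in \cite{T} gives linear growth on every set where $\|\eta\|_{H^s}$ and $1/J^h_\eta$ are bounded.

(b) Let $Ge_i=(g_i(x,u(x)),\tilde g_i(z,v(z),\eta(z)))$ for an orthonormal basis $(e_i)$ of $U_0$. Suppose that $g_i,\tilde g_i$ have Lipschitz constant $c_i$, are bounded by $c_i$ when $u,v,\eta$ vanish, and that $\sum c_i^2<\infty$. Then Assumption \ref{G} holds with $\sA=\sA_0$ and linear growth.

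\subsubsection{Definition of solutions}
A \emph{smooth test field} is a solenoidal $q\in C_c^\infty(\R^2)$ that has $q_r=0$ on $\Sigma$ and vanishes near $(0,1)$ and $(L,1)$. We test with $Q=(q,q\circ\varphi_\eta)$, so that $\partial_tq=0$ and $\partial_t\psi=\nabla q(\varphi_\eta)v$. Velocities $u$ are extended by zero to $\R^2$.

\begin{defn}[{\bf Weak solution}]\label{def}
Let $\tau$ be a stopping time. An adapted process $(u,\eta)$ is a \emph{solution} on $[0,\tau)$ if, almost surely:
\begin{enumerate}
\item $\eta(t)\in\sA$ and $(u,v)(t)\in H_{\eta(t)}$ for $t<\tau$, where $v=\partial_t\eta$, and $(u,v,\eta)$ is weakly continuous in $L^2(\R^2)\times L^2\times H^2_0$;
\item $\|u\|_{H^1(\sO_\eta)}\in L^2_{loc}[0,\tau)$, and $u_r|_\Sigma=0$, $u\circ\varphi_\eta=v$ for almost every $t<\tau$;
\item \eqref{weak} holds for every smooth test field.
\end{enumerate}
\end{defn}

Solutions on other stochastic intervals are defined in the same way. We ask only for fixed, deterministic test fields, which makes the uniqueness class large. Lemma \ref{alltests} shows that \eqref{weak} then holds for all \emph{test processes}. These are the progressively measurable pairs $(q,\psi)$ with $\nabla\cdot q=0$, $q_r|_\Sigma=0$, $\psi=q\circ\varphi_\eta$ and, almost surely,
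\begin{equation}\label{testnorm}
q\in L^4_tH^1(\sO_\eta),\qquad\partial_tq\in L^{4/3}_tL^{4/3}(\sO_\eta),\qquad\psi\in L^2_tH^2_0\cap W^{1,4/3}_tL^2.
\end{equation}
They include the test processes of \cite{T}.

\section{Coordinates adapted to the kinetic energy}\label{sec:frame}

This section is deterministic. We fix a chart at $\bar\eta$, on which all constants may depend. We also fix $0<\kappa<\min(\alpha,s-\frac32,\frac14)$. The number $\kappa$ and the ball $\sN$ will be decreased finitely many times.

A family of operators or forms indexed by $\mu\in\sN$ is called \emph{regular} if it is bounded and Lipschitz in $\mu$ in the stated norm, uniformly in all other indices. Sums, products and uniformly bounded inverses of regular families are regular.

\subsection{The solenoidal constraint}
Let $\sP^{1+a}\subset H^{1+a}(D)$ and $\sP^{1,4}\subset W^{1,4}(D)$ be the subspaces of functions that vanish on $\Gamma_{in}\cup\Gamma_{out}$. We view $\nabla\cdot w$ as the functional $p\mapsto-\langle w,\nabla p\rangle$ on these spaces. Put
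\[
\sU=\{(w,v):w\in H^1(D),\ w_r|_\Sigma=0,\ v=w\circ\varphi_{\bar\eta}\},\qquad V_*=\{w:(w,0)\in\sU\}.
\]

\begin{lem}[{\bf Right inverse of the divergence}]\label{bog}
There is a linear operator $\sB$ with $\nabla\cdot\sB f=f$ that is bounded from $L^2$ to $V_*$, from $(\sP^{1+a})'$ to $H^{-a}$ for $0\le a\le\kappa$, and from $(\sP^{1,4})'$ to $L^{4/3}$.
\end{lem}

\begin{proof}
We use Bogovskii's operator $\sB_D$ on a bounded Lipschitz domain. It solves $\nabla\cdot\sB_Df=f$ when $\langle f,1\rangle=0$, and it is bounded from $L^2$ to $H^1_0$, from $(H^{1+a})'$ to $H^{-a}$ for $0\le a<\frac12$, and from $(W^{1,4})'$ to $L^{4/3}$ \cite{GHH}; see also \cite{CM}.

Near the inlet, $D$ is a subgraph $D_+=\{0<z<z_0,\ 0<r<h(z)\}$. Let $D_1$ be its double under $\iota(z,r)=(-z,r)$. Let $\chi_{in}\in C^\infty(\bar D)$ equal $1$ near the inlet and be supported in $\bar D_+\cap\{z<z_0\}$. The functional $\langle f^o,p\rangle=\langle f,\chi_{in}(p-p\circ\iota)\rangle$ on $D_1$ annihilates constants. With $w=\sB_{D_1}f^o$, put
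\[
\sB_{in}f=\tfrac12(w_z+w_z\circ\iota,\ w_r-w_r\circ\iota)\ \text{ on }D_+,
\]
and extend it by zero. Testing with odd extensions gives $\nabla\cdot\sB_{in}f=\chi_{in}f$, and $\sB_{in}$ has the stated bounds. Define $\chi_{out},\sB_{out}$ in the same way, and let $\chi_0=1-\chi_{in}-\chi_{out}$. Fix $\theta\in C_c^\infty(D)$ of integral one, supported where $\chi_{in}=1$. With $c=\langle f,\chi_0\rangle$, take
$\sB f=\sB_{in}(f+c\theta)+\sB_{out}f+\sB_D(\chi_0f-c\theta)$.
\end{proof}

We will use twice the following elementary case of \v Sne\u\i berg's theorem \cite{Sn}.

\begin{lem}\label{neumann}
Let $(X_a)_{0\le a\le\kappa}$ be an exact complex interpolation scale of Hilbert spaces. Let $B$ be self-adjoint on $X_0$ with $0<c\le B\le C$, and have norm at most $C$ on $X_\kappa$. Then $B^{-1}$ is bounded on $X_a$ for small $a$. The range of $a$ and the bound depend only on $c,C,\kappa$.
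\end{lem}

\begin{proof}
The norm of $I-B/C$ on $X_a$ is at most $(1-c/C)^{1-a/\kappa}2^{a/\kappa}$. Sum the Neumann series.
\end{proof}

Let $F_0=\{w\in L^2(D):\nabla\cdot w=0\text{ in }(\sP^1)'\}$ and $F_1=F_0\cap V_*$. The operator $\mathsf P=I-\sB\nabla\cdot$ projects $L^2$ onto $F_0$ and $V_*$ onto $F_1$, so $F_1$ is dense in $F_0$. Let $\Lambda\ge1$ be the self-adjoint operator in $F_0$ with domain $F_1$ and $\|\Lambda w\|_{L^2}=\|w\|_{H^1}$, and let $(F_a)_{a\in\R}$ be its scale. We claim that, after decreasing $\kappa$,
\begin{equation}\label{FH}
\|w\|_{H^a}\lesssim\|w\|_{F_a},\qquad-\kappa\le a\le1.
\end{equation}
For $a\ge0$ this follows by interpolation. Also, $\mathsf P$ maps $H^a=[L^2,H^1_0]_a$ to $F_a$ for $0\le a\le\kappa$, and it is bounded on $H^{-a}$. Hence $T=\mathsf P-\mathsf P^*$ is bounded on $H^a$. The orthogonal projection onto $F_0$ is given by the Kerzman-Stein formula \cite{KS},
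\[
\mathsf P(I+T)^{-1}=\mathsf P(I-T)(I+T^*T)^{-1}.
\]
By Lemma \ref{neumann} it maps $H^a$ to $F_a$ for small $a>0$. Duality gives \eqref{FH}.

We write $U=(U_1,U_2)$ for elements of the spaces
\[
\sH_a^{\pm}=F_a\times H_e^{a\pm1/2},\qquad\sH_a=F_a\times H_e^a,\qquad\sH=\sH_0,\qquad\sV=\sH_1^-.
\]
Thus $\sH_a^+\subset\sH_a\subset\sH_a^-$, and $\sH_a^+$ is the dual of $\sH^-_{-a}$. The norm of $\sH$ is $|U|$ and that of $\sH_a^-$ is $[U]_a$. Let $\Delta_k$ be the spectral projection of $\operatorname{diag}(\Lambda,\sL^{1/4})$ for $[2^k,2^{k+1})$ if $k\ge1$, and for $(0,2)$ if $k=0$. Put $\Pi_l=\sum_{k\le l}\Delta_k$. These projections have finite rank and are orthogonal in all the spaces above. On $\ran\Delta_k$, the norm of $\sH^\pm_a$ is comparable to $2^{ak}$ times that of $\sH_0^\pm$.

\begin{lem}[{\bf The velocity map}]\label{Tmap}
There is a regular family $\sT_\mu:\sH_a^-\to H^a(D)$, $-\kappa\le a\le1$, such that $U\mapsto((\sT_\mu U)\circ A_\mu^{-1},U_2)$ is an isomorphism of $\sH$ onto $H_\mu$, uniformly in $\mu$. Moreover, $U\in\sV$ if and only if $(\sT_\mu U,U_2)\in\sU$ and $U_2\in H_e^{1/2}$. In that case
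\begin{equation}\label{Tinv}
[U]_1\lesssim\|\sT_\mu U\|_{H^1}+\|U_2\|_{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Pulled back to $D$, condition \eqref{Heta} reads $\Div_\mu(w,v)=0$, where
\[
\langle\Div_\mu(w,v),p\rangle=-\int_D\adj(\nabla A_\mu)w\cdot\nabla p+\int_0^Lp(\varphi_{\bar\eta})\,v\cdot N_\mu.
\]
The adjugate is linear in two dimensions. Hence $\Div_\mu=\Div_{\bar\eta}+K[\mu-\bar\eta]$, with
\begin{equation}\label{K}
\langle K[\zeta](w,v),p\rangle=-\int_D\adj(\nabla R\zeta)w\cdot\nabla p+\int_0^Lp(\varphi_{\bar\eta})\,v\cdot(\partial_z\zeta)^\perp.
\end{equation}
For $(w,v)\in\sU$ the divergence theorem gives $\Div_\mu(w,v)=\tr(\nabla w\adj\nabla A_\mu)$, and so $K[\zeta](w,v)=\tr(\nabla w\adj\nabla R\zeta)$.

For $0\le a\le\kappa$, functions in $C^\alpha$ multiply $H^a(D)$, traces of $\sP^{1+a}$ on the wall lie in $H_e^{1/2+a}$, and $H^{s-1}$ multiplies $H_e^{1/2+a}$. Therefore $\Div_{\bar\eta}$ and $K[\zeta]$ are bounded as maps
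\begin{equation}\label{three}
\sU\to L^2,\qquad H^{-a}\times H_e^{-1/2-a}\to(\sP^{1+a})',\qquad L^{4/3}\times L^2\to(\sP^{1,4})'.
\end{equation}
The norm of $K[\zeta]$ is at most $C\|\zeta\|_s$.

Let $\sB$ take values in the fluid component, and put $B_\mu=I+\sB K[\mu-\bar\eta]$. For small $\sN$, the inverse $B_\mu^{-1}$ is regular on each domain space in \eqref{three}, and it leaves $v$ unchanged. Since $\Div_{\bar\eta}B_\mu=\Div_\mu$, it maps $\ker\Div_{\bar\eta}$ onto $\ker\Div_\mu$. Put $\mathcal Ev=R_0v-\sB\Div_{\bar\eta}(R_0v,v)$. Then $\ker\Div_{\bar\eta}$ consists of the pairs $(U_1+\mathcal EU_2,U_2)$ with $U_1\in F_0$. Define $\sT_\mu$ by
\begin{equation}\label{Tdef}
B_\mu(\sT_\mu U,U_2)=(U_1+\mathcal EU_2,U_2).
\end{equation}
The claims follow from \eqref{R0}, \eqref{FH} and interpolation between $a=-\kappa,0,1$. Note that \eqref{Tdef} also defines $\sT_\mu:L^{4/3}\times L^2\to L^{4/3}$.
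\end{proof}

\subsection{Orthogonalization}
In these coordinates the inner product of $H_\mu$ is
\[
m_\mu(U,\Phi)=\int_DJ_\mu\,\sT_\mu U\cdot\sT_\mu\Phi+(U_2,\Phi_2).
\]

\begin{prop}[{\bf An isometric frame}]\label{frame}
There are operators $S_\mu=I+X_\mu$ on $\sH$ such that:
\begin{enumerate}
\item $m_\mu(S_\mu Z,S_\mu\Phi)=(Z,\Phi)$, and $S_\mu$ maps each $\ran\Pi_l$ onto itself;
\item $X_\mu:\sH_a^-\to\sH_a^+$ is regular for $0\le a\le\frac32$;
\item $S_\mu^{-1}$ is uniformly bounded on $\sV$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the index $\mu$ and write $m(U,\Phi)=(MU,\Phi)$ with $M=I+\Theta$. Then $c\le M\le C$, and
\[
(\Theta U,\Phi)=\int_DJ\,\sT U\cdot\sT\Phi-(U_1,\Phi_1).
\]
By Lemma \ref{Tmap}, $\Theta:\sH_a^-\to\sH_a^+$ is regular for $|a|\le\kappa$. Apply Lemma \ref{neumann} and duality on $\ran\Pi_l$. After decreasing $\kappa$, the inverses of $\Pi_lM\Pi_l$ are regular in the norms of $\sH_a$, $|a|\le\kappa$. With $\Pi_{-1}=0$, put
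\[
Y_l=-(\Pi_{l-1}M\Pi_{l-1})^{-1}\Pi_{l-1}\Theta\Delta_l,\qquad I_l=\Delta_l+Y_l,\qquad C_l=I_l^*MI_l.
\]
Then $\Pi_{l-1}MI_l=0$, so $\ran I_l$ is $m$-orthogonal to $\ran\Pi_{l-1}$. The family $Y_l$ is regular from $\sH^-_{-\kappa}$ to $\sH_{-\kappa}$. The identity $Y_l=-\Pi_{l-1}\Theta I_l$ improves the target to $\sH^+_{-\kappa}$.

On $\ran\Delta_l$, the operator $C_l=I+\Delta_l\Theta I_l$ is self-adjoint with spectrum in $[c,C]$, and $C_l-I$ is regular from $\sH_0^-$ to $\sH_0^+$. Let $\lambda$ lie on a fixed contour in the right half plane around $[c,C]\cup\{1\}$. Then
\[
(\lambda-C_l)^{-1}-(\lambda-1)^{-1}=(\lambda-1)^{-1}(C_l-I)(\lambda-C_l)^{-1}.
\]
This shows first that the resolvent is regular on $\sH_0^+$, and by duality on $\sH_0^-$. It then shows that the left side is regular from $\sH_0^-$ to $\sH_0^+$. By Cauchy's formula the same holds for $C_l^{\pm1/2}-I$. Define
\[
S=\sum_{l\ge0}I_lC_l^{-1/2}\Delta_l.
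\]
Property (1) holds by construction. The operator $X\Delta_l$ has range in $\ran\Pi_l$ and is regular from $\sH^-_{-\kappa}$ to $\sH^+_{-\kappa}$. So $\Delta_kX\Delta_l=0$ for $k>l$, and for $k\le l$ the family
\[
2^{(\kappa+a)(l-k)}\Delta_kX\Delta_l:\sH_a^-\to\sH_a^+
\]
is regular. Schur's test gives (2).

Finally, $S^{-1}=S^*M=(I+X^*)(I+\Theta)$ is bounded on $\sH_0^-$, and $\Delta_kS^{-1}\Delta_l=0$ for $k>l$. Hence $[\Delta_kS^{-1}\Delta_lU]_1\lesssim2^{k-l}[\Delta_lU]_1$ for $k\le l$, which gives (3).
\end{proof}

\subsection{The derivative of the frame}
Let $\partial_\zeta$ denote the derivative with respect to $\mu$ in the direction $\zeta\in H^s_0$. The corresponding Eulerian derivative of the fluid velocity is
\[
\sD_\mu[\zeta]\Phi=\partial_\zeta\sT_\mu\Phi-(R\zeta\cdot\nabla^\mu)\sT_\mu\Phi.
\]

\begin{lem}\label{Dlem}
For $\Phi\in\sV$ with $\Phi_2\in H^1_e$ we have $\sD=\sD^1+\sD^2$, where
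\[
\|\sD^1_\mu[\zeta]\Phi\|_{L^{4/3}}\lesssim\|\zeta\|_0[\Phi]_1,\qquad
\|\sD^2_\mu[\zeta]\Phi\|_{L^{4/3}\cap H^{-\kappa}}\lesssim\|\zeta\|_0\|\Phi_2\|_1.
\]
Both families are regular in these norms.
\end{lem}

\begin{proof}
Let $q=\sT_\mu\Phi$ and $\psi=\Phi_2$. By \eqref{Tdef}, $(\partial_\zeta\sT_\mu\Phi,0)=-B_\mu^{-1}\sB K[\zeta](q,\psi)$. The expression $\tr(\nabla q\adj\nabla R\zeta)$ is symmetric in $q$ and $R\zeta$, and $R\zeta=0$ on $\Sigma$. Integrating by parts in the other factor, we get
\begin{equation}\label{Kswap}
\langle K[\zeta](q,\psi),p\rangle=-\int_D\adj(\nabla q)R\zeta\cdot\nabla p+\int_0^Lp(\varphi_{\bar\eta})\,\zeta\cdot(\partial_z\psi)^\perp.
\end{equation}
The first term is at most $C\|\zeta\|_0\|q\|_{H^1}\|\nabla p\|_{L^4}$. The second is at most $C\|\zeta\|_0\|\psi\|_1\|p\|_{L^\infty}$, and both $\sP^{1,4}$ and $\sP^{1+\kappa}$ embed in $C(\bar D)$. Let $\sD^2$ be the contribution of the second term, and apply Lemma \ref{bog}. The transport term goes into $\sD^1$, since $L^4\cdot L^2\subset L^{4/3}$.
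\end{proof}

Thus $\sD_\mu[\zeta]$ extends to $\zeta\in L^2$. Put
\[
\beta_\mu[\zeta](U,\Phi)=\int_DJ_\mu\,\sT_\mu U\cdot\sD_\mu[\zeta]\Phi+\frac12\int_0^L(U_2\cdot\Phi_2)(\zeta\cdot N_\mu).
\]
The embeddings $H^{1/2}(D)\subset L^4$ and $H_e^{1/4}\subset L^4$ give
\begin{equation}\label{beta}
|\beta_\mu[\zeta](U,\Phi)|\lesssim\|\zeta\|_0\big([U]_{1/2}[\Phi]_1+[U]_\kappa[\Phi]_{3/2}+[U]_{3/4}[\Phi]_{3/4}\big).
\end{equation}
For $U,\Phi\in\ran\Pi_l$, Reynolds' transport formula gives
\begin{equation}\label{dm}
\partial_\zeta m_\mu(U,\Phi)=\beta_\mu[\zeta](U,\Phi)+\beta_\mu[\zeta](\Phi,U).
\end{equation}
So $\partial_\zeta S_\mu\Phi$ also extends to $\zeta\in L^2$. For $\Phi\in\bigcup_l\ran\Pi_l$ define
\[
\gamma_\mu[\zeta](Z,\Phi)=\beta_\mu[\zeta](S_\mu Z,S_\mu\Phi)+m_\mu(S_\mu Z,\partial_\zeta S_\mu\Phi).
\]

\begin{prop}\label{gamma}
The form $\gamma_\mu[\zeta]$ extends to an antisymmetric form on $\sV$. The family is regular with respect to the bound
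\begin{equation}\label{gbound}
|\gamma_\mu[\zeta](Z,\Phi)|\lesssim\|\zeta\|_0[Z]_{7/8}[\Phi]_1.
\end{equation}
\end{prop}

\begin{proof}
Differentiating Proposition \ref{frame}(1) and using \eqref{dm} gives antisymmetry. We claim that for $Z\in\ran\Delta_k$ and $\Phi\in\ran\Delta_l$ with $[Z]_1=[\Phi]_1=1$,
\begin{equation}\label{block}
|\gamma_\mu[\zeta](Z,\Phi)|\lesssim2^{-\max(k,l)/4}\|\zeta\|_0.
\end{equation}
By antisymmetry we may assume $k\ge l$. For $0\le a\le\frac32$ we have $[SZ]_a\lesssim2^{(a-1)k}$ and $[S\Phi]_a\lesssim2^{(a-1)l}$. So \eqref{beta} bounds the first term of $\gamma$ by
\[
C\|\zeta\|_0\big(2^{-k/2}+2^{(\kappa-1)k+l/2}+2^{-k/4}\big)\lesssim2^{-k/4}\|\zeta\|_0.
\]
If $k>l$, the second term vanishes, because $\partial_\zeta S\Phi\in\ran\Pi_l$ is $m$-orthogonal to $SZ$.

Let $k=l$. Since $\partial_\zeta I_l$ has range in $\ran\Pi_{l-1}$, the second term equals $(C_l^{1/2}Z,\partial_\zeta(C_l^{-1/2})\Phi)$. For the same reason, $(\partial_\zeta C_lZ,\Phi)=(\partial_\zeta m)(I_lZ,I_l\Phi)$. By \eqref{dm} and the computation above, this is at most $C2^{-l/4}\|\zeta\|_0$. Now $\partial_\zeta(C_l^{-1/2})$ is the contour integral of $\lambda^{-1/2}(\lambda-C_l)^{-1}\partial_\zeta C_l(\lambda-C_l)^{-1}$, and the resolvents and $C_l^{1/2}$ are regular on $\ran\Delta_l$ in the norm of $\sV$. This proves \eqref{block}.

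Every factor used is regular, so the Lipschitz constant in $\mu$ obeys \eqref{block} as well. Summing over $k,l$, with $\sum2^{k/8-\max(k,l)/4}<\infty$, gives \eqref{gbound}.
\end{proof}

\section{Test processes and hidden regularity}\label{sec:test}

\subsection{Test processes}
We work on a bounded stochastic interval $[\tau_0,\tau_1]$ on which $(u,\eta)$ satisfies (1) and (2) of Definition \ref{def} and $\eta\in\sN$. We write $Q=\sT_\eta\Phi$ as shorthand for $Q=((\sT_\eta\Phi)\circ A_\eta^{-1},\Phi_2)$.

Since $\partial_tA_\eta=Rv\in L^\infty_tL^4$, the chain rule shows that the conditions on $q$ in \eqref{testnorm} are equivalent to the same conditions on $q\circ A_\eta$ in $D$. In particular $q\circ A_\eta\in C_tL^2$. By H\"older's inequality and $u\in L^4_tL^4$, identity \eqref{weak} is preserved when test processes converge almost surely in the norms \eqref{testnorm}.

\begin{lem}\label{coords}
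The test processes are exactly the pairs $Q=\sT_\eta\Phi$ with $\Phi$ progressively measurable and
\[
\Phi\in L^4_t\sV,\qquad\partial_t\Phi_1\in L^{4/3}_tL^{4/3},\qquad\Phi_2\in L^2_tH^2_0\cap W^{1,4/3}_tL^2.
\]
The norms are pathwise equivalent, and
\begin{equation}\label{dtq}
(\partial_tq)\circ A_\eta=\sT_\eta\partial_t\Phi+\sD_\eta[v]\Phi.
\end{equation}
If \eqref{weak} holds for all constant $\Phi$ in a dense subset of $F_1\times H^2_0$, then it holds for all test processes.
\end{lem}

\begin{proof}
In both classes, interpolation gives $\psi=\Phi_2\in L^4_tH_e^1$. Take difference quotients in time in \eqref{Tdef}. The increment of $\eta$ is estimated in $L^2$ by \eqref{Kswap}, and the other increments by the third map in \eqref{three}. With Lemma \ref{Tmap}, this proves the first two claims.

The hypothesis of the last claim extends by continuity to all constant $\Phi\in F_1\times H^2_0$. Expanding in an orthonormal basis and using the product rule, we extend it to adapted $\Phi$ with paths in $H^1_t(F_1\times H^2_0)$. For general $\Phi$, the averages $h^{-1}\int_{t-h}^t\Phi$ are of this kind on $[\tau_0+\ep,\tau_1]$ when $h<\ep$, and they converge in the norms above. Let $h\to0$ and then $\ep\to0$.
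\end{proof}

\begin{lem}[{\bf Smooth test fields suffice}]\label{alltests}
Every solution satisfies \eqref{weak} for all test processes.
\end{lem}

\begin{proof}
The claim is local in time, so we may shrink $\sN$ depending on $\bar\eta$. Let $\mathcal C$ be the closure of the smooth test fields in $H^4(\R^2)$. By the expansion argument just used, \eqref{weak} holds for adapted fields with paths in $W^{1,4/3}_t\mathcal C$.

\emph{Step 1: test processes with $\psi=0$.} Extend $q$ by zero across the wall to a fixed, slightly larger domain. Since $q$ vanishes on the wall, its derivatives in $x$ and $t$ acquire no singular part. Write $q=(\partial_r\Psi,-\partial_z\Psi)$ with $\Psi=0$ beyond the wall. Then $\Psi\in L^4_tH^2\cap W^{1,4/3}_tW^{1,4/3}$, with $\partial_z\Psi=0$ on $\Gamma_{in/out}$ and $\Psi=c(t)$ on $\Gamma_b$. Subtract $c(t)$ times the stream function of a fixed smooth test field supported near $\Gamma_b$, so that $c=0$.

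Split $\Psi$ by a fixed partition of unity that is independent of $z$ near $\Gamma_{in/out}$. Reflect the pieces evenly across $\Gamma_{in/out}$ and oddly across $\Gamma_b$. Translate each piece that meets the wall by a small distance into the fluid, in a fixed direction transversal to all walls $\mu\in\sN$. Near the two ends, take this direction vertical. Then mollify in space with a radial kernel at a much smaller scale. The resulting fields are adapted, lie in $W^{1,4/3}_t\mathcal C$, vanish near the wall, and converge to $q$ in the norms \eqref{testnorm}. So \eqref{weak} holds for $q$.

\emph{Step 2: approximation of traces.} Cover $[0,L]$ by finitely many short intervals with the following property. For all $\mu\in\sN$, the arc over each interval lies in a fixed open box $I\times I'$ disjoint from $\Sigma$, in rotated coordinates $(x_1,x_2)$, and the wall crosses this box as a graph $x_2=h(x_1)$. At the two ends we use the coordinates $(z,r)$ and omit the endpoint.

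Let $\phi\in C_c^\infty(0,L)$ be supported in one of the intervals. Define $f(t,x_1)$ by $f(t,\varphi_{\eta,1}(t,z))=\phi(z)$. Both $f$ and $h$ lie in $L^\infty_tH^2\cap W^{1,\infty}_tL^2$, and $f$ is supported in a fixed compact subset of $I$. Mollify them in $x_1$ and consider the solenoidal field
\[
g=\big(f_1^\ep,\ f_2^\ep-(x_2-h^{\ep'})\partial_1f_1^\ep\big).
\]
Its trace on the wall is $\big(f^\ep-(0,(h-h^{\ep'})\partial_1f^\ep_1)\big)\circ\varphi_{\eta,1}$. As $\ep'\to0$ and then $\ep\to0$, this converges to $\phi$ in $L^2_tH^2_0\cap W^{1,4/3}_tL^2$.

This trace is also the trace of a field in $W^{1,\infty}_t\mathcal C$. To see this, fix $\theta\in C_c^\infty(I)$ of integral one. Fix a smooth test field $k$ that equals $(0,\theta(x_1))$ near the wall inside the box and vanishes near the rest of the wall. Such a field is carried by a closed tube that crosses the wall once and returns through the inlet. Put $c(t)=\int_I(f_2^\ep+h^{\ep'}\partial_1f_1^\ep)$. Then $g-c(t)(0,\theta)$ has a stream function compactly supported in $x_1$. Cut it off in $x_2$ away from the wall, and add $c(t)k$.

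\emph{Step 3.} Let $(q_n,\psi_n)$ be the fields from Step 2. Identity \eqref{weak} holds for them, and by Step 1 it holds for $(q_n,\psi_n)-\sT_\eta(0,\psi_n)$. Hence it holds for $\sT_\eta(0,\psi_n)$, and in the limit for $\sT_\eta(0,\phi)$. By Step 1 it also holds for $\sT_\eta(\Phi_1,0)$ with $\Phi_1\in F_1$. Now apply Lemma \ref{coords}.
\end{proof}

\begin{remark}
For constant $\eta$, the proof shows that smooth test fields are dense in $H_\eta$. Suppose that a process of locally bounded energy satisfies \eqref{weak} only for almost every $t$, as in \cite{T}. At each time its weak limit points lie in $H_{\eta(t)}$ and have prescribed pairings with these fields, so they coincide. Thus the process has a weakly continuous version, and the continuity in Definition \ref{def} is no restriction.
\end{remark}

\subsection{Hidden regularity}

\begin{lem}\label{hidden}
Let $(y,\eta)$ be adapted and weakly continuous in $L^2\times H^2_0$ on a stochastic interval of length at most $T$. Suppose that
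\[
d\eta=(y+g)\,dt,\qquad dy=(f-\sL\eta)\,dt+h\,dW\quad\text{in }H_e^{-2}.
\]
Then $\bE\int(\|y\|_{1/2}^2+\|\eta\|_{5/2}^2)\,dt\le C_T\Xi$, where
\[
\Xi=\bE\Big[\sup(\|y\|_0^2+\|\eta\|_2^2)+\int\big(\|y\|_{H^{1/2}}^2+\|g\|^2_{1/2+\kappa}+\|h\|^2_{L_2(U_0;L^2)}\big)dt+\Big(\int\|f\|_{-1}\,dt\Big)^2\Big].
\]
\end{lem}

\begin{proof}
Assume $\Xi<\infty$. In terms of cosine coefficients, let $\mathfrak h_n(\zeta,\phi)=\sum_{k\le n}(1+k)\zeta_k\cdot\phi_k$. As $n\to\infty$, $\mathfrak h_n(\zeta,\zeta)$ increases to a quantity equivalent to $\|\zeta\|^2_{H^{1/2}}$, which is at most $C\|\zeta\|_{1/2}^2$. Define $\sK_n$ by
\[
\langle\sK_n\zeta,\phi\rangle=2\int_0^\infty\mathfrak h_n(e^{-\theta\sL}\sL\zeta,e^{-\theta\sL}\phi)\,d\theta.
\]
For $c>-1$ the spectral theorem gives
\begin{equation}\label{spec}
\int_0^\infty\theta^c\|e^{-\theta\sL}\phi\|_a^2\,d\theta=C_c\|\phi\|^2_{a-2-2c}.
\end{equation}
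Apply the Cauchy-Schwarz inequality with weights $\theta^{\pm c}$, $|c|<1$. With $a=\frac12$ in \eqref{spec}, we find that $\sK_n:H_e^a\to H_e^{a-1}$ is bounded uniformly in $n$ for $\frac12<a<\frac92$. With $a=0$ in \eqref{spec}, we find that each $\sK_n$ is bounded on $H_e^a$ for $0<a<4$. Integrating a derivative in $\theta$ gives $\langle\sK_n\zeta,\zeta\rangle=\mathfrak h_n(\zeta,\zeta)$ for $\zeta\in H_e^{1/4}$.

The product rule, applied first to spectral truncations of $y$ and $\eta$, now yields
\[
d(y,\sK_n\eta)=\big[\mathfrak h_n(y,y)+(y,\sK_ng)+\langle f,\sK_n\eta\rangle-\langle\sL\eta,\sK_n\eta\rangle\big]dt+(\sK_n\eta,h\,dW).
\]
Uniformly in $n$, we have $\|\sK_n\eta\|_1\lesssim\|\eta\|_2$ and
$|(y,\sK_ng)|\lesssim\|y\|_{1/2-\kappa}\|g\|_{1/2+\kappa}\lesssim\|y\|_{H^{1/2}}\|g\|_{1/2+\kappa}$.
Hence $\bE\int\langle\sL\eta,\sK_n\eta\rangle\,dt\lesssim\Xi$. By monotone convergence,
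\begin{equation}\label{mono}
\bE\int\!\!\int_0^\infty\|e^{-\theta\sL}\sL\eta\|^2_{H^{1/2}}\,d\theta\,dt\lesssim\Xi.
\end{equation}

Since $H_e^{1/4}=H^{1/4}$, we have $\|\phi\|^2_{1/4}\lesssim\|\phi\|_0\|\phi\|_{H^{1/2}}$. Use \eqref{spec} with $(a,c)=(\frac14,-\frac18)$ and with $(a,c)=(0,-\frac14)$. This gives
\[
\|\phi\|^2_{-3/2}\lesssim\int_0^\infty\theta^{-1/8}\|e^{-\theta\sL}\phi\|^2_{1/4}\,d\theta\lesssim\|\phi\|_{-3/2}\Big(\int_0^\infty\|e^{-\theta\sL}\phi\|^2_{H^{1/2}}\,d\theta\Big)^{1/2}.
\]
Take $\phi=e^{-\ep\sL}\sL\eta$, divide by $\|\phi\|_{-3/2}$, and let $\ep\to0$. Then \eqref{mono} gives the bound for $\eta$.

Finally, repeat the product rule with $\sL^{1/4}\Pi_n$ in place of $\sK_n$. The first and last drift terms become $\|\Pi_ny\|^2_{1/2}$ and $-\|\Pi_n\eta\|^2_{5/2}$, and the others are bounded as before. This gives the bound for $y$.
\end{proof}

\section{Local well-posedness}\label{sec:local}

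We fix a chart as in Assumption \ref{G}. The new unknown is $Y=(Z,\eta)$, where $(u,v)=\sT_\eta S_\eta Z$. Its spaces are
\[
\bH=\sH\times H_e^2,\qquad\bV=\sV\times H_e^{5/2},\qquad\bV'=\sV'\times H_e^{3/2}.
\]
The energy is $E=\frac12|Y|_\bH^2$.

Let $a_\mu$, $b_\mu$, $\ell_\mu$ be the forms $2\nu(\bD\cdot,\bD\cdot)_{\sO_\mu}$, $b$, $\ell$, with each argument $Z$ replaced by $(\sT_\mu S_\mu Z)\circ A_\mu^{-1}$. Define $\bG(Y)$ by $(\bG(Y)e,\Phi)=(Ge,\sT_\eta S_\eta\Phi)$. This map is Lipschitz on bounded subsets of $\bH\cap\{\eta\in\sN\}$. Put
\[
\sJ Y=\big((0,-\sL\eta),\,Z_2\big),\qquad
\bA_\mu Y=\big(-a_\mu(Z,\cdot)-\langle\sL\eta,(X_\mu\,\cdot)_2\rangle,\ (X_\mu Z)_2\big).
\]
The operator $\sJ$ is skew in $\bH$ and commutes with the projections $\Pi_l$. By Proposition \ref{frame}(2), $X_\mu$ maps $\sV$ to $F_1\times H_e^{3/2}$. So $\bA_\mu:\bV\to\bV'$ is regular, and
\[
\langle\bA_\mu Y,Y\rangle=-a_\mu(Z,Z).
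\]
The forms $\ell_\mu(t,\cdot)$ are regular with bound $C(|P_{in}|+|P_{out}|)[\Phi]_1$. The forms $b_\mu$ are regular with bound
\begin{equation}\label{bbound}
|b_\mu(Z,Z',\Phi)|\lesssim[Z]_{1/2}\big([Z']_1[\Phi]_{1/2}+[Z']_{1/2}[\Phi]_1\big).
\end{equation}
We will show that \eqref{model} is equivalent to
\begin{equation}\label{Yeq}
dY=\big(\sJ Y+\bA_\eta Y+\gamma_\eta[v](Z,\cdot)-b_\eta(Z,Z,\cdot)+\ell_\eta(t,\cdot)\big)dt+\bG(Y)\,dW,\qquad v=(S_\eta Z)_2.
\end{equation}
The last four terms act on the component $Z$, and the equation is understood after applying each $\Pi_l$.

\subsection{The linear problem}
Let $\mathfrak E_T=C([0,T];\bH)\cap L^2(0,T;\bV)$. Since $[Z]_{1/2}^2\lesssim|Z|[Z]_1$, its norm controls $Z$ in $L^4(0,T;\sH^-_{1/2})$. For a forcing $F=F^1+F^2$, where $F^2$ acts only on $Z$, put
\[
\|F\|_{\mathfrak F}=\|F^1\|_{L^2(0,T;\bV')}+\|F^2\|_{L^{4/3}(0,T;(\sH^-_{1/2})')}.
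\]

\begin{lem}\label{linear}
Let $T\le1$, let $Y_0$ be $\sF_0$-measurable, and let $F,h$ be progressively measurable, with the right side of \eqref{linest} finite. Then the equation $dY=(\sJ Y+\bA_{\bar\eta}Y+F)\,dt+h\,dW$, where $h$ acts on $Z$, has a solution with $Y(0)=Y_0$ and
\begin{equation}\label{linest}
\bE\|Y\|^2_{\mathfrak E_T}\le C\,\bE\Big(|Y_0|^2_\bH+\|F\|^2_{\mathfrak F}+\int_0^T\|h\|^2_{L_2(U_0;\sH)}\,dt\Big).
\end{equation}
The constant does not depend on $T$. The solution satisfies It\^o's formula for $|Y|_\bH^2$, with no contribution from $\sJ$. Any solution on a stochastic interval $[0,\tau)$ with paths in $L^\infty_t\bH\cap L^2_t\bV$ coincides with it there.
\end{lem}

\begin{proof}
We prove \eqref{linest} for the Galerkin approximations in $\ran\Pi_n$. Let $\Xi_0$ be the expectation on its right side, and let $w=\sT_{\bar\eta}S_{\bar\eta}Z$. It\^o's formula and the inequalities of Korn and Burkholder-Davis-Gundy give
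\begin{equation}\label{basic}
\Xi_1:=\bE\sup|Y|_\bH^2+\bE\int\|w\|^2_{H^1}\lesssim\Xi_0+\Xi_0^{1/2}\big(\bE\|Y\|^2_{\mathfrak E_T}\big)^{1/2}.
\end{equation}
Since $\|(XZ)_2\|_{1/2}\lesssim|Z|$, the trace theorem, Proposition \ref{frame}(3) and \eqref{Tinv} give
\[
\|Z_2\|_{H^{1/2}}\lesssim\|w\|_{H^1}+|Z|,\qquad[Z]_1\lesssim\|w\|_{H^1}+\|Z_2\|_{1/2}+|Z|.
\]

Apply Lemma \ref{hidden} with $y=Z_2$. Apart from the contribution of $F$, which is controlled by $\Xi_0$, we have
\[
\|g\|_{1/2+\kappa}\lesssim[Z]_\kappa,\qquad\|f\|_{-1}\lesssim\|w\|_{H^1}+\|\eta\|_2.
\]
The second bound uses Proposition \ref{frame}(2) with $a=\frac32$. It follows that
\[
\bE\|Y\|^2_{\mathfrak E_T}\lesssim\Xi_0+\Xi_1+\bE\int[Z]_\kappa^2.
\]
Use $[Z]_\kappa\le\ep[Z]_1+C_\ep|Z|$, then \eqref{basic} and Young's inequality. This proves \eqref{linest}, and weak limits solve the equation.

Now let $Y$ be any solution with paths in $L^\infty_t\bH\cap L^2_t\bV$. Apply It\^o's formula to $|(\Pi_n-\Pi_m)Y|^2_\bH$. The term with $\sJ$ vanishes. The other terms tend to zero, because $\Pi_nY\to Y$ in $L^2_t\bV$ and $\Pi_nZ\to Z$ in $L^4_t\sH^-_{1/2}$. So $\Pi_nY$ converges uniformly in time, in probability. This gives continuity and It\^o's formula. Applied to a difference of two solutions, the formula gives uniqueness.
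\end{proof}

\subsection{Equivalence of the two formulations}

\begin{prop}\label{equiv}
Consider a bounded stochastic interval $[\tau_0,\tau_1)$ on which $\eta\in\sN$.
\begin{enumerate}
\item If $Y$ solves \eqref{Yeq} with paths locally in $C_t\bH\cap L^2_t\bV$, then $(u,\eta)$ is a solution, and
\begin{equation}\label{energy}
dE+2\nu\|\bD u\|^2_{L^2(\sO_\eta)}\,dt=\Big(\ell(t,u)+\tfrac12\|\mathsf P_\eta G\|^2_{L_2}\Big)dt+((u,v),G\,dW).
\end{equation}
Here $\mathsf P_\eta$ is the orthogonal projection onto $H_\eta$.
\item If $(u,\eta)$ is a solution, then $Y$ solves \eqref{Yeq} with paths locally in $C_t\bH\cap L^2_t\bV$. It has a limit in $\bH$ at $\tau_1$ on the event where
\begin{equation}\label{fin}
\sup_{[\tau_0,\tau_1)}E+\int_{\tau_0}^{\tau_1}\|u\|^2_{H^1(\sO_\eta)}\,dt<\infty.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For $\Phi\in\ran\Pi_l$, the process $S_\eta\Phi$ is Lipschitz in time by \eqref{dm}. So $Q=\sT_\eta S_\eta\Phi$ is a test process. For this $Q$, the left side of \eqref{weak} is $d(Z,\Phi)$. By \eqref{dtq}, the first three terms on the right add up to $\gamma_\eta[v](Z,\Phi)$. Hence \eqref{weak} for these $Q$, together with $\partial_t\eta=v$, is exactly \eqref{Yeq}.

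Also, suppose that $Y$ solves \eqref{Yeq} with paths in $L^\infty_t\bH\cap L^2_t\bV$. By \eqref{gbound} and \eqref{bbound}, it then solves the linear equation of Lemma \ref{linear} with $\|F\|_{\mathfrak F}<\infty$ almost surely. After stopping, that lemma gives continuity up to the end of the interval and It\^o's formula.

(1) The matrix of $S_\eta^{-1}$ on $\ran\Pi_l$ is Lipschitz in time. By the product rule, \eqref{weak} holds for $Q=\sT_\eta\Phi$ with constant $\Phi\in\ran\Pi_l$. By Lemma \ref{coords} it holds for all test processes. The terms $\gamma_\eta[v](Z,Z)$ and $b_\eta(Z,Z,Z)$ vanish, and $\sT_\eta S_\eta$ is an isometry onto $H_\eta$. So It\^o's formula gives \eqref{energy}.

(2) Stop when the quantity in \eqref{fin}, computed up to the current time, exceeds $n$. By Lemma \ref{alltests} and the first two paragraphs, it suffices to prove $Y\in L^2_t\bV$ on the stopped interval. Let $w=u\circ A_\eta$, and define $y$ by
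\[
(y,\phi)=(v,\phi)+\int_DJ_\eta\,w\cdot\sT_\eta(0,\phi).
\]
By Lemma \ref{Tmap}, $g=v-y$ satisfies $\|g\|_{1/2}\lesssim\|w\|_{L^2}$ and $\|g\|_{1/2+\kappa}\lesssim\|w\|_{H^\kappa}$. In particular $y\in L^\infty_tL^2\cap L^2_tH^{1/2}$.

Test \eqref{weak} with $\sT_\eta(0,\phi)$, $\phi\in H^2_0$. We get $dy=(f-\sL\eta)\,dt+h\,dW$ with $h$ bounded. By Lemma \ref{Dlem},
\[
\|f\|_{-1}\le C_n\big(1+\|w\|^2_{H^1}+|P_{in}|+|P_{out}|\big).
\]
Lemma \ref{hidden} gives $\eta\in L^2_tH_e^{5/2}$ and $v=y+g\in L^2_tH_e^{1/2}$. Then $Z\in L^2_t\sV$ by Lemma \ref{Tmap} and Proposition \ref{frame}(3).
\end{proof}

\subsection{The fixed point}

\begin{prop}[{\bf Local existence and uniqueness}]\label{local}
There is $\delta>0$, depending only on the chart, with the following property. Let $\tau_0$ be a bounded stopping time, and let $Y_0=(Z_0,\eta_0)\in\bH$ be $\sF_{\tau_0}$-measurable with $\|\eta_0-\bar\eta\|_s<\delta$. Then \eqref{Yeq} has a solution starting from $Y_0$, with paths in $C_t\bH\cap L^2_t\bV$, up to a stopping time strictly larger than $\tau_0$. Any two such solutions agree on a right neighbourhood of $\tau_0$, almost surely on the event where both are defined there.
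\end{prop}

\begin{proof}
Shift time so that $\tau_0=0$. By splitting $\Omega$ into $\sF_0$-measurable sets, we may assume $|Y_0|_\bH<n$ for some integer $n\ge1$.

Let $(\tilde Z,\tilde\eta)$ be the radial retraction of $Y$ onto the ball of radius $n$ in $\bH$. Let $\mu$ be the radial retraction of $\tilde\eta$ onto the ball of radius $\delta$ about $\bar\eta$ in $H^s_0$. Put
\[
\|Y\|_t=\|Y\|_{L^2(0,t;\bV)}+\|Z\|_{L^4(0,t;\sH^-_{1/2})},\qquad\hat Y(t)=\chi(\|Y\|_t/\lambda)\,Y(t).
\]
Here $0<\lambda\le1$, and $\chi$ equals $1$ on $[0,1]$, equals $0$ on $[2,\infty)$, and is affine in between. Then $\|\hat Y\|_T\le2\lambda$, and
\[
\|\hat Y-\hat Y'\|_T\le3\|Y-Y'\|_T.
\]
To check this, suppose that $\|Y'\|_t$ reaches $2\lambda$ no earlier than $\|Y\|_t$. Write the difference as $\chi(Y-Y')+(\chi-\chi')Y'$, where $\chi,\chi'$ are the two cut-off factors, and note that it vanishes once $\|Y'\|_t\ge2\lambda$.

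Map $Y\in L^2(\Omega;\mathfrak E_T)$ to the solution given by Lemma \ref{linear} for
\[
F=(\bA_\mu-\bA_{\bar\eta})\hat Y+\gamma_\mu[(S_\mu\tilde Z)_2](\hat Z,\cdot)-b_\mu(\hat Z,\hat Z,\cdot)+\ell_\mu(t,\cdot),\qquad h=\bG(\tilde Z,\mu).
\]
We estimate the Lipschitz constants of these terms from $\mathfrak E_T$ into the norms in \eqref{linest}.
\begin{itemize}
\item By regularity of $\bA_\mu$, the first term has constant $C(\delta+\lambda)$.
\item Interpolation gives $\|Z\|_{L^2(0,T;\sH^-_{7/8})}\lesssim T^{1/16}\|Y\|_T$. By \eqref{gbound}, the second term has constant $Cn(\lambda+T^{1/16})$.
\item By \eqref{bbound}, the third term has constant $C\lambda$. Its two parts go into $F^2$ and $F^1$.
\item The fourth term has constant $C\|P_{in/out}\|_{L^2(\tau_0,\tau_0+T)}$. This tends to zero with $T$, uniformly in $\omega$.
\item The noise has constant $C_nT^{1/2}$.
\end{itemize}
Choose $\delta$ first, independently of $n$, and then $\lambda$ and $T$. The map is then a contraction on the adapted processes in $L^2(\Omega;\mathfrak E_T)$. Its fixed point solves \eqref{Yeq} until one of the three truncations becomes active, which takes a positive time.

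Given two solutions, stop at time $T$, or earlier when one of them ends or a truncation becomes active for one of them. Apply \eqref{linest} to their difference, with the forcing set to zero after this time. The same bounds show that the difference vanishes.
\end{proof}

\section{The maximal solution}\label{sec:max}

\begin{theorem}[{\bf Main result}]\label{main}
Let Assumption \ref{G} hold, and let the stochastic basis and $W$ be given. For every $\eta_0\in\sA$ and $(u_0,v_0)\in H_{\eta_0}$ there are an almost surely positive stopping time $\tau^*$ and a solution $(u,\eta)$ on $[0,\tau^*)$ with these initial data, such that the following hold almost surely.
\begin{enumerate}
\item If $(u',\eta')$ is a solution on $[0,\tau)$ with the same data and the same $W$, then $\tau\le\tau^*$ and $(u',\eta')=(u,\eta)$ on $[0,\tau)$.
\item The paths of $(u,v,\eta)$ are continuous in $L^2(\R^2)\times L^2\times H^2_0$, and $\eta\in L^2_{loc}([0,\tau^*);H_e^{5/2})$. The energy equality \eqref{energy} holds, and \eqref{weak} holds for all test processes.
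\item If $\tau^*<\infty$, then either $\sup_{t<\tau^*}E(t)=\infty$, or $\eta(t)$ converges in $H^s$ as $t\uparrow\tau^*$ to a limit outside $\sA$.
\item Let $G$ have linear growth on a Borel set $\sA'\subset\sA$, and let $\tau'$ be the minimum of $\tau^*$ and the exit time of $\eta$ from $\sA'$. Then, for every $T$,
\[
\bE\Big[\sup_{t<T\wedge\tau'}E(t)+\int_0^{T\wedge\tau'}\|\bD u\|^2_{L^2(\sO_\eta)}\,dt\Big]\le C_T(1+E(0)).
\]
\end{enumerate}
In particular, suppose that $\sA=\sA_0$ and $G$ has linear growth on $\sA_0$. Then $\tau^*$ can be finite only if the limiting wall meets itself, meets $\Sigma$ away from its ends, or has a point where $\partial_z\varphi_\eta=0$.
\end{theorem}

\begin{proof}
Cover $\sA$ by countably many of the balls of radius $\delta$ from Proposition \ref{local}. At any stopping time we can then choose a chart measurably. Assertion (2) holds for every solution, by Lemma \ref{alltests} and Proposition \ref{equiv}.

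Consider two solutions with the same data, and let $\tau_0$ be the infimum of the times at which they differ. By continuity they agree at $\tau_0$ if both are defined there. By Propositions \ref{equiv}(2) and \ref{local}, they then agree a little longer. So they agree on their common interval.

Consider the bounded stopping times $\tau$ for which a continuous solution exists on $[0,\tau]$. By Propositions \ref{local} and \ref{equiv}(1), this family is nonempty and each member can be strictly increased. By uniqueness it is closed under maxima. Let $\tau^*$ be its essential supremum. It is the limit of an increasing sequence of members, and the corresponding solutions define $(u,\eta)$ on $[0,\tau^*)$.

To prove (3), suppose that $\tau^*<\infty$ and that $E$ is bounded. Then $\eta$ is bounded in $H^2_0$ and Lipschitz in $L^2$, so it has a limit in $H^s$. Assume that this limit lies in $\sA$ with positive probability. Then there are a deterministic time $t_0$, a chart and a number $n$ such that, with positive probability, $t_0<\tau^*<n$, and on $[t_0,\tau^*)$ we have $E\le n$ and $\eta$ stays in a fixed smaller ball of the chart.

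Stop the solution after $t_0$ when one of these conditions fails, or at $\tau^*$. Up to this time $G$ is bounded, so \eqref{energy} and Korn's inequality give \eqref{fin}. By Proposition \ref{equiv}(2), $Y$ has a limit at this time. Proposition \ref{local} then extends the solution past $\tau^*$ with positive probability, which contradicts the definition of $\tau^*$.

In (1), it remains to show $\tau\le\tau^*$. On $\{\tau^*<\tau\}$, the solution $(u',\eta')$ is continuous at $\tau^*$ with $\eta'(\tau^*)\in\sA$, and it equals $(u,\eta)$ before $\tau^*$. By (3) this event is null.

For (4), fix $p\in C_c^\infty(\R^2)$ equal to $1$ on $\Gamma_{in}$ and $0$ on $\Gamma_{out}$. The divergence theorem gives
\[
\int_{\Gamma_{in}}u_z=\int_0^Lp(\varphi_\eta)\,v\cdot N_\eta-\int_{\sO_\eta}u\cdot\nabla p,
\]
and there is a similar formula at the outlet. Hence $|\ell(t,u)|\le C(|P_{in}|+|P_{out}|)(1+E)$, with $C$ independent of the geometry. Now (4) follows from \eqref{energy}, the Burkholder-Davis-Gundy inequality and Gronwall's lemma.

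The last statement follows from (3) and (4), because the side of $\Gamma_b$ on which $\sO_\eta$ lies cannot change in a limit that satisfies the other admissibility conditions.
\end{proof}

\begin{cor}
Under the hypotheses of the main theorem of \cite{T}, a solution exists on every stochastic basis, is adapted to the augmented filtration of $W$, and is pathwise unique. It exists strictly beyond the stopping time used there.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to example (a), once with the given filtration and once with that of $W$. The solution in \cite{T} is stopped no later than the exit time from
\[
\sA'=\{\inf J^h_\eta\ge\delta_1,\ \|\eta\|_{H^s}\le1/\delta_2\},
\]
where $\delta_2$ is so large that $\|\nabla A^h_\eta-I\|_{L^\infty}<1$ on $\sA'$. So $\sA'\subset\sA$, it contains its $H^s$ limit points that lie in $H^2_0$, and $G$ has linear growth on it. By (3) and (4), $\eta$ leaves $\sA'$ before $\tau^*$ whenever $\tau^*<\infty$.
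\end{proof}

\begin{remark}
Only Lemma \ref{alltests} uses that the wall may move in both directions. If we replace $L^2(0,L)$ by its subspace of radial fields, Theorem \ref{main} therefore also holds for a wall that moves only radially, as in \cite{TC}. In that case Definition \ref{def}(3) is to be required for all test processes.
\end{remark}

Finally we show that $\tau^*$ cannot be replaced by $\infty$. Finite-time contact under Navier slip conditions was found in \cite{TW}. The mechanism here is different: the wall is carried into the inlet.

\begin{prop}[{\bf Finite lifetime}]\label{contact}
Let $\sA=\sA_0$, and let $G$ have linear growth on $\sA_0$; the case $G=0$ is allowed. There are smooth initial data of uniformly bounded energy, indexed by small $h>0$, such that $\bP(\tau^*\le2h)\to1$ as $h\to0$.
\end{prop}

\begin{proof}
Choose $\eta^0\in C_c^\infty(0,L)$ whose wall is a regular embedded curve that lies in $(0,L)\times(0,\infty)$, except for its ends and one arc $\varphi_{\eta^0}(I)\subset\{0\}\times[\frac14,\frac34]$. Let $\chi\in C_c^\infty(0,L)$ be nonnegative and equal to $1$ on $I$. For small $h$, the displacement $\eta^h=\eta^0+h(\chi,0)$ is admissible. Let $q$ be a smooth test field that equals $(-1,0)$ near the arc and vanishes near the outlet. Write $Q(t)=(q,q\circ\varphi_{\eta(t)})$ and $U=(u,v)$, and take the data $\eta(0)=\eta^h$, $U(0)=Q(0)$.

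Below, norms of pairs are taken in $H_{\eta(t)}$, and $o(1)$ denotes terms that tend to zero in probability as $h\to0$, uniformly for $t<2h\wedge\tau^*$. By Theorem \ref{main}(4), the energy and the dissipation are bounded in probability, uniformly in $h$. Hence $\|\eta(t)-\eta^h\|_s=o(1)$. This gives $|Q(t)|^2=|U(0)|^2+o(1)$. Since $\eta^h$ converges in $H^2_0$, it also gives $\langle\sL\eta^h,\eta(t)-\eta^h\rangle=o(1)$, and therefore $\|\eta(t)\|_2^2\ge\|\eta^h\|_2^2+o(1)$. By \eqref{energy},
\[
|U(t)|^2\le|U(0)|^2+o(1).
\]

Next we use \eqref{weak} with the field $q$. Its convective terms are
\[
\frac12\int_0^L(v\cdot\psi)(v\cdot N_\eta)-b(u,u,q)=\int_{\sO_\eta}(u\cdot\nabla)q\cdot u+\frac12\int_{\Gamma_{in}}u_z^2q_z.
\]
With $p$ as in the proof of Theorem \ref{main}(4), integrating $\partial_z(pu_z^2)$ over $\sO_\eta$ gives
\[
\int_{\Gamma_{in}}u_z^2\le C\big(\|u\|_{L^2}^2+\|u\|_{L^2}\|\bD u\|_{L^2}+\|N_\eta\|_{L^\infty}\|v\|_0^2\big),
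\]
with $C$ independent of the geometry. So every term on the right of \eqref{weak} integrates to $o(1)$, and $(U(t),Q(t))=|U(0)|^2+o(1)$. Combining the three relations, we obtain $|U(t)-Q(t)|^2=o(1)$. In particular $\|v(t)-(-1,0)\|_{L^2(I)}=o(1)$.

On the event $\{\tau^*>2h\}$, the mean over $I$ of the first component of $\varphi_{\eta(2h)}$ is therefore $h-2h(1+o(1))$. Outside an event of probability tending to zero, this mean is negative and the second component stays in $(0,1)$ on $[0,2h]\times I$. The wall has then met $\Gamma_{in}$ before time $2h$, which is impossible before $\tau^*$. Hence $\bP(\tau^*>2h)\to0$.
\end{proof}

We do not decide whether self-contact, contact with $\Gamma_b$, or a singular parametrization can also occur in finite time.

\end{document}
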